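# Complex many-body spectra at arbitrarily strong potential in interacting non-Hermitian quasiperiodic chains with power-law hopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical studies of short interacting chains with asymmetric hopping find that a strong quasiperiodic potential makes the many-body spectrum real. With power-law hopping $r^{-\beta}$, this was reported to happen even before many-body localization sets in. In this work, we prove that in the thermodynamic limit the spectrum is complex in windows of arbitrarily strong potential $V$. At half filling, for any hopping asymmetry and large $\beta$, the largest imaginary energy is extensive on average over arbitrarily narrow relative windows at $V\propto3^{\beta/2}$ and interaction $U\approx0.8V$. At lower fillings, the same holds for every fixed $U$ in windows $V\propto k^{\beta/(k-1)}$, one for each even $k$. The results hold for both periodic and open boundaries and assume nothing about localization. The mechanism is a local resonance whose forward and backward amplitudes have opposite signs.

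## I. Introduction

Strong disorder can prevent an interacting quantum chain from thermalizing, a phenomenon known as many-body localization (MBL) [1]. Quasiperiodic potentials provide a deterministic setting for it [2].

With the asymmetric hopping of Hatano and Nelson [3], the spectrum itself becomes a probe. Exact diagonalization indicates that a strong potential turns a complex spectrum into a real one, close to the onset of non-Hermitian MBL (NHMBL) [4–6]. Later numerical work separated these two boundaries [7], and found that the probability of a fully real spectrum falls with system size [8]. A recent review regards the fate of NHMBL in the thermodynamic limit as open [9].

Longer hops add a new ingredient, because their asymmetry cannot be gauged away. Without interaction, they break the correspondence between the spectral and localization transitions [10], and a few localized states with complex energies have been observed numerically [11]. Chakrabarty, Banerjee, Mishra and Datta [12] studied the interacting, half-filled chain with power-law hopping on up to 14 sites. Their main finding is that the spectrum becomes real in a multifractal regime preceding NHMBL, and remains real in the NHMBL regime.

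It is natural to ask whether this restoration of a real spectrum survives as the length $L\to\infty$. We prove, for the Hamiltonian of Ref. [12], that it fails in windows located at arbitrarily strong potential. In particular, no threshold $V_c$ makes the half-filled spectrum real for all $V>V_c$, all $U$ and all large finite $\beta$. We know of no earlier proof of complex eigenvalues for this interacting model in the thermodynamic limit.

Level attraction at non-Hermitian resonances is a familiar idea in the single-particle setting [13]. The difficulty here is that a resonance is coupled to a macroscopic non-normal environment, so perturbation theory does not control the exact eigenvalues. We use perturbation theory only for an *upper* bound at complex parameters. Subharmonicity then converts it into a *lower* bound at real parameters. The use of subharmonicity follows the spirit of Herman [14] and of Sorets and Spencer [15]. The local transformations are of the type developed in Ref. [16], and the Fermi-level counterterm is similar to that of Ref. [17].

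Section II defines the model, and Sec. III gives a criterion for a complex spectrum. We apply it in Sec. IV and conclude in Sec. V. The criterion is proved in the Appendices.

## II. The non-Hermitian power-law model with interaction

We consider spinless fermions with

$$H=\sum_{r\ge1}r^{-\beta}K_r+V\sum_x\cos\theta_x\,\hat n_x+UI,\tag{1}$$

$$K_r=\sum_x\big(J_Rc^\dagger_{x+r}c_x+J_Lc^\dagger_xc_{x+r}\big),\qquad I=\sum_x\hat n_x\hat n_{x+1}.$$

Here $0<J_L<J_R$ and $\beta\ge2$. The phases are $\theta_x=\gamma x-\phi$, with $\gamma=2\pi(1-\alpha)\approx137.508^\circ$ and $\alpha=(\sqrt5-1)/2$, so that $\cos\theta_x=\cos(2\pi\alpha x+\phi)$. Reference [12] takes $J_R=1$ and $J_L=1/2$.

The boundary condition may be periodic (PBC) or open (OBC). We work in the sector with $N=\lfloor\rho L\rfloor$ particles. The matrix $H$ is real, so its eigenvalues $E_j$ are real or come in conjugate pairs.

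## III. Analytical identification of a complex spectrum

### A. The growth rate

Our diagnostic is

$$\Gamma_L=\frac1L\max_j\operatorname{Im}E_j .$$

It is nonnegative and vanishes exactly when the spectrum is real. It is bounded above by a constant depending only on $J_R$. Physically, $L\Gamma_L$ is the fastest growth rate under $e^{-iHt}$.

### B. A reference sea and its resonances

Fix an integer $k\ge2$, a filling $\rho\in(0,1)$ with $\rho\notin\mathbb Z+\alpha\mathbb Z$, real numbers $\theta_c,u,U_0$, and $\kappa>0$. Define the small parameter $\varepsilon$ by

$$k^{-\beta}=\kappa\,\varepsilon^{k-1}.$$

Let $f(\theta)=\cos(\theta-\theta_c)-\cos\pi\rho$. Its zeros are the Fermi points $\theta_\pm=\theta_c\pm\pi\rho$. For complex $z$ and $\lambda$, put

$$W=\sum_x\big[\cos\theta_x+\lambda f(\theta_x)\big]\hat n_x+uI,$$

$$\mathcal H(z,\lambda)=W+\varepsilon z\Big(\sum_r r^{-\beta}K_r+U_0I\Big)+\nu(z,\lambda)\sum_x\sin(\theta_x-\theta_c)\,\hat n_x .\tag{2}$$

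The counterterm $\nu$ is specified below. For real parameters, $\mathcal H$ is a multiple of a Hamiltonian of the form (1), up to a real constant. Write $G_L(z,\lambda)$ for $1/L$ times the largest imaginary part of an eigenvalue of $\mathcal H$.

The *sea* $\sigma^*$ is the configuration occupying the sites with $f(\theta_x)>0$. It maximizes $\operatorname{Im}W$ when $\operatorname{Im}\lambda>0$. We use the following terms.

- A configuration $\sigma$ is *near* the sea if it arises by rearranging particles within $\ell$ consecutive sites. The constant $\ell$, fixed in Appendix A, depends only on $k$.
- Its *distance* $d(\sigma)$ is the least number of nearest-neighbor hops leading from $\sigma^*$ to $\sigma$.
- Its *detuning* is $\Delta(\sigma)=W(\sigma^*)-W(\sigma)$.
- It is a *$k$-hop* if it differs from $\sigma^*$ at exactly two sites, a distance $k$ apart.

For a $k$-hop, let $s=(-1)^{\text{number of particles jumped over}}$, and define

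$$T=\sum_{\text{paths}}\ \prod_{j=1}^{k-1}\frac1{\Delta(\sigma_j)}.$$

The sum runs over nearest-neighbor paths $\sigma^*\to\sigma_1\to\dots\to\sigma_k=\sigma$. Thus $s$ is the sign of the direct hop, and $T$ describes stepwise tunneling.

### C. The criterion

We impose three conditions at $\lambda=0$.

**(C1)** Uniformly in $\phi$, $|\Delta(\sigma)|$ is bounded below for all near configurations with $1\le d(\sigma)\le k$ that are not $k$-hops.

**(C2)** For $k$-hops, regard $\Delta$ as a function of the phase $\theta$ of the starting site. It has a finite, nonempty set of zeros, all simple, and is bounded away from zero outside any neighborhood of them. Close to each zero, the sea occupations on the sites spanned by the hop and on their two outer neighbors are constant.

**(C3)** At each such zero,

$$\big(\kappa s+J_R^{k-1}T\big)\big(\kappa s+J_L^{k-1}T\big)<0 .$$

The two factors in (C3) are proportional to the forward and backward amplitudes of the resonance.

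**Proposition.** *Assume (C1)–(C3), and let $\delta>0$ be sufficiently small. There are $c>0$ and a counterterm $\nu$ such that, for all small $\varepsilon$,*

$$\liminf_{L\to\infty}\ \inf_\phi\int_1^{1+\delta}\!dz\int_{-\delta}^{\delta}\!d\lambda\;G_L(z,\lambda)\ \ge\ c\,\varepsilon^{2k}.\tag{3}$$

*The counterterm is independent of $L$ and $\phi$, polynomial in $z$, holomorphic in $\lambda$, and real for real arguments. Both $\nu$ and $\partial_z\nu$ are $O(\varepsilon)$, and $\nu=0$ if $\theta_c=0$.*

## IV. Results and discussions

### A. Interaction-induced complex spectrum at half filling

Set $h=3\gamma/2-180^\circ\approx26.262^\circ$ and $\tau_0=180^\circ-\gamma-h\approx16.231^\circ$. For $0.794\le u\le0.849$, there is a unique $\tau\in(\tau_0,h)$ with $u=2\sin h\cos\tau$. Define

$$e_1=-\frac{2\sin(\gamma/2)\cos(\gamma-\tau)}{u},\qquad e_2=-\frac{2\sin(\gamma/2)\cos(\gamma+\tau)}{u}-1,$$

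$$\Theta(u)=\frac{e_1+e_2}{e_1e_2\,(e_1+e_2+1)} .\tag{4}$$

To four decimals, $e_1=1.5532-1.4229\tan\tau$ and $e_2=0.5532+1.4229\tan\tau$. Hence $0.611<\Theta<0.635$.

**Theorem 1.** *Let $N=L/2$ and $0.794\le u\le0.849$. Choose $\xi>0$ with $J_L^2\Theta(u)<\xi^2<J_R^2\Theta(u)$, and put*

$$U_\beta=\xi\,3^{\beta/2},\qquad V_\beta=U_\beta/u .$$

*For every $\delta\in(0,1)$ there are $c>0$ and $\beta_0$ such that, for all $\beta\ge\beta_0$ and under either boundary condition,*

$$\liminf_{L\to\infty}\ \inf_\phi\ \langle\Gamma_L\rangle\ \ge\ c\,V_\beta^{-5}.$$

*The average is over $|V/V_\beta-1|\le\delta$ and $|U/U_\beta-1|\le\delta$.*

For the hopping amplitudes of Ref. [12], every $\xi\in[0.40,0.78]$ is allowed.

*Proof.* Take $k=3$, $\rho=1/2$, $\theta_c=0$, $U_0=0$ and $\varepsilon=1/V_\beta$. Then $\kappa=\xi^2/u^2$, $\nu=0$, and the sea occupies the sites with $\cos\theta_x>0$.

*Structure of the sea.* Divide the sea into maximal runs of equal occupation. A site forms a run by itself when $|\cos\theta_x|>\sin\gamma\approx0.6755$. Otherwise it belongs to a run of length two, for which

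$$|\cos\theta_x|+|\cos\theta_{x+1}|=2\cos\tfrac\gamma2\,\big|\cos(\theta_x+\tfrac\gamma2)\big|\ \ge\ \sin\gamma .$$

So every run carries a total $\sum|\cos\theta_x|\ge\sin\gamma$. Borderline phases are covered by taking limits.

Let $\sigma$ flip a set of sites, with occupation changes $\delta n_x$ summing to zero. The change of $I$ is

$$\delta I=\sum_x\delta n_x\,(\sigma^*_{x-1}+\sigma^*_{x+1}-1)+\sum_x\delta n_x\,\delta n_{x+1}=M-B .$$

Here $M$ counts the completely flipped runs, and $B$ counts the adjacent pairs of opposite occupation that are both flipped. Therefore

$$\Delta(\sigma)=\sum_{\text{flipped}}|\cos\theta_x|-u(M-B)\ \ge\ uB-0.175\,M .$$

*Condition (C1).* Match the emptied sites to the filled sites with total distance $d(\sigma)\le3$. Apart from the 3-hop, there are three cases.

- For $m$ disjoint nearest-neighbor hops, $B\ge m$ and $M\le2m$. Hence $\Delta\ge m(u-0.35)>0$.
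- For one hop of range 1 and one of range 2, $B\ge1$ and $M\le4$. Hence $\Delta\ge u-0.70>0$.
- For a single hop of range 2, the middle site shares a run with one end. Thus $M\le1$ and $|\cos\theta_{\rm mid}|\le\sin\gamma$. The potential drop is $2\sin\gamma\,|\sin\theta_{\rm mid}|\ge|\sin2\gamma|>0.99$, so $\Delta>0.99-u>0$.

*Condition (C2).* Since $3\gamma\equiv2h$, a rightward 3-hop from site $0$ is possible exactly when $\theta_0=90^\circ-h+t$ with $|t|<h$. Leftward hops are the mirror images, with the same $\Delta$, $s$ and $T$.

Sites $0,\dots,3$ carry the pattern $1010$. Site $-1$ is occupied if $t>-\tau_0$, and site $4$ is occupied if $t>\tau_0$. The hop $1010\to0011$ therefore has

$$\Delta=2\sin h\cos t-u\,\mathbf 1_{|t|>\tau_0}.$$

Its zeros are $t=\pm\tau$, and (C2) holds.

*Condition (C3).* At $t=\tau$, the process on sites $-1,\dots,4$ is

$$110101\ \longrightarrow\ 100111 .$$

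The direct hop passes one particle, so $s=-1$. A nearest-neighbor path performs $0\to1$ and $2\to3$ in either order, and then $1\to2$.

The first two moves separately have detunings $ue_1$ and $ue_2$. Together they have detuning $u(e_1+e_2+1)$. Hence $T=\Theta/u^2$. At $t=-\tau$ the two moves exchange roles, and $T$ is the same. Condition (C3) becomes

$$(J_R^2\Theta-\xi^2)(J_L^2\Theta-\xi^2)<0,$$

which is our hypothesis.

*Change of variables.* We have $\mathcal H=\varepsilon zH$, with $V=V_\beta(1+\lambda)/z$ and $U=U_\beta/z$. The map $(z,\lambda)\mapsto(V/V_\beta,U/U_\beta)$ is a local diffeomorphism. Apply (3) on a rectangle whose image lies in the averaging window. Since $G_L=\varepsilon z\Gamma_L$ and $\Gamma_L\ge0$, the theorem follows. ∎

This resonance requires the interaction, since the particle's loss of potential energy pays for one extra occupied bond.

### B. A sequence of windows at any fixed interaction

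For even $k$, define $C_k>0$ by

$$C_k^{\,k-1}=\prod_{j=1}^{k-1}\Big|\cos\frac{k\gamma}2-\cos\Big(\frac k2-j\Big)\gamma\Big| .$$

In particular, $C_2=1-\cos\gamma\approx1.737$.

**Theorem 2.** *For each even $k\ge2$ there is $\rho_k>0$ with the following property, and one may take $\rho_2=\alpha/2\approx0.309$. Let $U$ be any real number, and let $\rho\in(0,\rho_k)$ with $\rho\notin\mathbb Z+\alpha\mathbb Z$. Choose $\xi$ with $J_L<C_k\xi<J_R$, and put*

$$V_\beta=\xi\,k^{\beta/(k-1)} .$$

*For every $\delta\in(0,1)$ there are $c>0$ and $\beta_0$ such that, for all $\beta\ge\beta_0$ and under either boundary condition,*

$$\liminf_{L\to\infty}\ \langle\Gamma_L\rangle\ \ge\ c\,V_\beta^{\,1-2k}.$$

*The average is over $\phi$ and over $|V/V_\beta-1|\le\delta$.*

*Proof.* Take $u=0$, $U_0=U$ and $\varepsilon=1/V_\beta$, so that $\kappa=\xi^{k-1}$. Choose the occupied arc $(\theta_-,\theta_+)$ to contain $\theta^*=-k\gamma/2$.

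If the arc is short enough, any $\ell$ consecutive sites contain at most one particle. A near configuration is then a single hop $x\to x\pm r$, with

$$\Delta=\pm2\sin\frac{r\gamma}2\,\sin\Big(\theta_x\pm\frac{r\gamma}2\Big).\tag{5}$$

At $\theta_x=\theta^*$ this vanishes only for the rightward hop with $r=k$, because $\gamma/2\pi$ is irrational. Thus (C1) and (C2) hold for short arcs.

For $k=2$, the closed arc may lie anywhere in $(\gamma,\,180^\circ+\gamma/2)$, provided it contains $\theta^*\equiv222.49^\circ$ in its interior. This allows every $\rho<\alpha/2$. On this range, (5) is strictly negative for both nearest-neighbor hops. The detunings of two such hops add, which gives (C1). For $r=2$, the only zero is the rightward one at $\theta^*$. There the phases of sites $x-1$, $x+1$, $x+2$, $x+3$ are $-2\gamma$, $0$, $\gamma$, $2\gamma$, all outside the closed arc. This gives (C2).

In both cases $s=1$ at the resonance, and

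$$T=\prod_{j=1}^{k-1}\big[\cos\theta^*-\cos(\theta^*+j\gamma)\big]^{-1}=-C_k^{\,1-k}.$$

The sign follows because the factors $j$ and $k-j$ are equal, while the middle factor is negative. Condition (C3) is therefore equivalent to $J_L<C_k\xi<J_R$.

For real parameters, the potential in (2) is $A\cos(\theta_x+\chi)$ plus a constant, with $A=1+O(\lambda)+O(\varepsilon)$ and $\partial_zA=O(\varepsilon)$. Up to a real constant, $\mathcal H$ is thus $\varepsilon zH$ with interaction $U$, potential strength $V=V_\beta A/z$, and a shifted phase. Average (3) over $\phi$, which removes the shift, and change variables from $z$ to $V$ at fixed $\lambda$. ∎

### C. Weak interaction at half filling

The windows of Theorem 2 also occur at half filling for most weak interactions.

**Corollary.** *Fix $k,\xi,\delta$ as in Theorem 2, and let $\bar\Gamma_L(U)$ be the same average at $N=L/2$. There are $c',C>0$ such that, for all large $\beta$ and then all large $L$, the set*

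$$\mathcal E=\{U\in(0,1):\ \bar\Gamma_L(U)\le c'V_\beta^{1-2k}\}$$

*satisfies $\int_{\mathcal E}dU/U\le C\ln V_\beta$.*

*Proof.* At $U=0$, the many-body energies are sums of single-particle energies, whose imaginary parts are symmetric about zero. The half-filled sector therefore has the largest growth rate of all sectors. Theorem 2 gives $\bar\Gamma_L(0)\ge2c'V_\beta^{1-2k}$ for a suitable $c'$.

The function $\bar\Gamma_L$ is subharmonic in complex $U$ (see Appendix C) and is bounded by a constant on $|U|\le1$. We use Beurling's estimate [19]: if $v\le M$ is subharmonic on the unit disc, with $M>0$, and $v\le0$ on $\mathcal E\subset(0,1)$, then

$$v(0)\le CM\exp\Big(-\tfrac12\int_{\mathcal E}\frac{dr}r\Big).$$

Apply it to $v=\bar\Gamma_L-c'V_\beta^{1-2k}$. ∎

### D. Interpretation and scope

Since $\Gamma_L$ is bounded, each averaged bound implies that $\limsup_L\Gamma_L>0$ on a set of parameters of positive measure. None of the windows can therefore lie in a real-spectrum phase.

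Under OBC, the nearest-neighbor chain is similar to a Hermitian one and has a real spectrum for all $V$ and $U$. Our theorems hold under OBC as well. The complex energies are therefore caused by the power-law tail, and do not require winding around a ring.

As an indication only, we can evaluate the windows at $\beta=4.5$, $J_R=1$ and $J_L=1/2$. Theorem 1 points to $4.7\lesssim U\lesssim9.2$ with $V\approx1.2U$. The $k=2$ window is $6.5\lesssim V\lesssim13$, which contains potential strengths assigned to NHMBL in Ref. [12]. We have not computed $\beta_0$, so these particular values are not certified. Heuristically, a resonance occupies a range of $\phi$ of order $V^{-k}$ per site, and is easily missed at $L=14$.

Our bounds concern the largest imaginary part, averaged over narrow windows. They do not determine the fraction of complex eigenvalues or the localization of eigenstates. They also leave open the spectrum outside the windows, including the limit $V\to\infty$ at fixed $\beta$.

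## V. Conclusions

We have shown that an arbitrarily strong quasiperiodic potential need not restore a real spectrum in the interacting chain with asymmetric power-law hopping. A long hop interferes with stepwise tunneling, and the asymmetry allows different processes to dominate in the two directions. The resulting resonances produce extensive imaginary energies in the thermodynamic limit, including at half filling with strong interaction. The real-spectrum regime found on short chains in Ref. [12] therefore cannot extend over the whole region of large $V$ and large $\beta$.

## Appendix A: An upper bound at complex parameters

Throughout, $|z|\le2$, $|\lambda|\le\delta$ and $y=\operatorname{Im}\lambda$. Constants are independent of $\varepsilon,L,\phi,z,\lambda$. The symbol $o(1)$ refers to $L\to\infty$ at fixed $\varepsilon$, uniformly in the other variables.

### 1. Weights

Put $g_0=\varepsilon zU_0$ and $g_r=\varepsilon z\,r^{-\beta}$. Assign the weights $p_0=1$ and $p_r=1+(k-1)\log_kr$. For $r\le k^4$ we have $|g_r|\le C\varepsilon^{p_r}$.

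Hops with $r>k^4$ have total norm $O(\varepsilon^{2k+1}L)$. The remaining terms that cross the boundary have norm $O(1)$. We set both kinds aside for now.

A monomial $g^m=\prod_rg_r^{m_r}$ has *weight* $\sum_rm_rp_r$ and *length* $\sum_rm_rr$. By concavity, $p_r\ge r$ for $1\le r\le k$, with equality only at $r=1$ and $r=k$. Also $p_r>k$ for $r>k$. Consequently:

- A monomial of weight less than $k$ has length less than $k$.
- A monomial of weight $k$ has length at most $k$, with equality only for $g_1^k$ and $g_k$.

Choose $a_0\in(0,1]$ such that no weight lies in $(k,k+a_0)$ or $(2k,2k+a_0)$. Set $a=a_0/10$.

### 2. Local terms

The construction below produces number-conserving operators $A$, each supported on an interval $X$. Before splitting a term, we enlarge $X$ by one site at each end, so that $A$ preserves the end occupations. Up to weight $2k$, all intervals have at most $\ell=\ell(k)$ sites. A term multiplying $g^m$ moves particles by a total distance at most the length of $g^m$.

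Call a site *soft* if $|f(\theta_x)|<\eta$, and *hard* otherwise. Since $\rho\notin\mathbb Z+\alpha\mathbb Z$, we may fix $\eta>0$ so small that all other sites within distance $\ell$ of a soft site have $|f|\ge2\eta$. Each $X$ then contains at most one soft site.

Let $P$ project onto configurations that agree with the sea on the hard sites of $X$, and let $Q=1-P$. Define

$$A^d=PAP+QAQ,\qquad A^o=PAQ+QAP,$$

$$\langle\sigma|S_A|\sigma'\rangle=\frac{\langle\sigma|A^o|\sigma'\rangle}{W(\sigma)-W(\sigma')} .$$

Then $S_A$ is supported in $X$, and $[S_A,W]=-A^o$. By number conservation, $PAP$ is diagonal. Hence $\sigma^*$ is a left and right eigenvector of $A^d$.

We need two bounds on the denominators. First,

$$\operatorname{Im}W=\operatorname{Im}W(\sigma^*)-yF,\qquad F=\sum_x|f(\theta_x)|\,|\hat n_x-\sigma^*_x| .\tag{A1}$$

Passing from the range of $P$ to that of $Q$ increases $F$ by at least $\eta$. Indeed, a soft site can lower $F$ by less than $\eta$, and in its presence each hard site costs at least $2\eta$. Every denominator therefore has modulus at least $\eta y$.

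Second, for terms of weight less than $k$, the denominators are bounded below on the whole disc $|\lambda|\le\delta$. To see this, note that a configuration in the range of $P$ agrees on $X$ with the sea for a phase within $O(\eta)$ of $\phi$. Condition (C1) then applies, provided $\eta$ and $\delta$ are small.

### 3. Two similarity transformations

We construct $S=\sum g^mS_m$, with weights less than $k$, by induction on the weight. The coefficient of $g^m$ in $\mathcal H'=e^S\mathcal He^{-S}$ is $[S_m,W]+\sum A$, where the local terms $A$ involve only generators of lower weight. Setting $S_m=\sum S_A$ leaves $\sum A^d$.

The counterterm $\nu=\sum g^m\nu_m$, with weights at most $k$, is fixed in the same induction. For a soft site $x$, let $b_m(\theta_x)$ be the change in the diagonal element of the coefficient of $g^m$ when $x$ is switched from empty to occupied, with all other sites as in the sea. For weights at most $k$, this is analytic in $\theta_x$ on each of the two soft arcs.

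Adding $\nu_m$ shifts $b_m(\theta_\pm)$ by $\pm\nu_m\sin\pi\rho$, and its commutators affect only higher weights. We choose it so that

$$b_m(\theta_+)=b_m(\theta_-)\qquad\text{for all weights at most }k.\tag{A2}$$

All these objects are holomorphic for $|\lambda|\le\delta$ and real for real $\lambda$.

When $\theta_c=0$, consider the linear, order-reversing map $c_x\leftrightarrow c^\dagger_{-x}$. It preserves the hopping and interaction, replaces the phases by their negatives, and sends $S$ to minus the corresponding generator. Hence $b_m(\theta)=b_m(-\theta)$, and $\nu=0$.

Now let $y\ge\varepsilon^a$. Let $Z$ be the weight-$k$ part of $\mathcal H'$, and let $S'$ be the sum of the generators of its local terms. Then

$$e^{S'}\mathcal H'e^{-S'}=W+\sum_{\text{weight}\le2k}g^mZ_m+\mathcal R .\tag{A3}$$

The local terms of weight at most $k$ are of the form $A^d$. The others have norm at most $Cy^{-2}$, since they contain $S'$ at most twice.

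To bound $\mathcal R$, note that a $j$-fold commutator of finite-range generators with a local operator has at most $C^jj!$ nonzero terms. The factor $j!$ is cancelled by the exponential series. A term of weight $p$ contains at most $p/k$ factors $S'$, so its size is of order $\varepsilon^{p(1-a/k)}$. For small $\varepsilon$, the series thus converge geometrically.

The same count bounds the conjugates of $c_x$ and $c_x^\dagger$, so we may restore the terms set aside. Altogether,

$$\|\mathcal R\|\le CL\varepsilon^{2k+a}+C .$$

### 4. The numerical range

Let $\langle\cdot\rangle$ denote the expectation in any normalized $N$-particle vector. For each local term in (A3), write

$$PAP=\big[a_A+b_A(\hat n_x-\sigma_x^*)\big]P,$$

where $x$ is the soft site of $X$, if there is one, and $a_A=\langle\sigma^*|A|\sigma^*\rangle$. The Cauchy–Schwarz inequality gives

$$\big|\langle A-a_A-b_A(\hat n_x-\sigma^*_x)\rangle\big|\le C\|A\|\langle Q\rangle+2\|A^o\|\langle Q\rangle^{1/2}.$$

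The sum of the projectors $Q$ over all terms is at most $CF$. After multiplying by the monomials and summing, the first term on the right contributes at most $C\varepsilon y^{-2}\langle F\rangle$. The second occurs only at weights at least $k+a_0$, and contributes at most

$$C\varepsilon^{k+a_0}y^{-2}\big(L\langle F\rangle\big)^{1/2}\le\tfrac y4\langle F\rangle+CL\varepsilon^{2k+2a_0}y^{-5}.$$

It remains to bound the soft-site terms. Apart from $O(1)$ sites near the ends, (A2) shows that the total coefficient of $\hat n_x-\sigma^*_x$ is

$$b+O\big(\varepsilon|f(\theta_x)|\big)+O(\mu),\qquad\mu=\varepsilon^{k+a_0}y^{-2},$$

where $b=O(\varepsilon)$ is the same for all soft sites. We treat the three parts in turn.

- The sea has $N+o(L)$ particles. Number conservation therefore replaces the sum multiplying $b$ by a sum over hard sites, and this part is at most $C\varepsilon\langle F\rangle+o(L)$.
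- The second part is at most $C\varepsilon\langle F\rangle$.
- For the third part, separate the sites with $|f|\le C\mu/y$, whose density is $O(\mu/y)$. This gives the bound $\frac y4\langle F\rangle+CL\mu^2/y+o(L)$.

For small $\varepsilon$, all multiples of $\langle F\rangle$ are absorbed by the term $-y\langle F\rangle$ in (A1).

Let $e(z,\lambda)$ be the limit per site of the diagonal element in $\sigma^*$ of (A3), with $\mathcal R$ omitted. The limit exists uniformly in $\phi$ by equidistribution, because the local terms are piecewise analytic in the phase. It is polynomial in $z$ and holomorphic for $y>0$. Eigenvalues lie in the numerical range, so

$$G_L(z,\lambda)\le\operatorname{Im}e(z,\lambda)+\Lambda,\qquad\Lambda=C\varepsilon^{2k+a}+o(1),\qquad y\ge\varepsilon^a.\tag{A4}$$

At $z=0$ the Hamiltonian is diagonal, and

$$G_L(0,\lambda)=\operatorname{Im}e(0,\lambda)+o(1).\tag{A5}$$

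## Appendix B: The resonant contribution

Expand the second transformation up to weight $2k$. Commutators of $S'$ with the terms of weight less than $k$ have zero expectation in $\sigma^*$, because $\sigma^*$ is a left and right eigenvector of those terms. The commutator $[S',W]$ also has zero expectation. What remains is $[S',Z]+\frac12[S',[S',W]]$, whose expectation is

$$\sum_{\sigma\ne\sigma^*}\frac{\langle\sigma^*|Z|\sigma\rangle\langle\sigma|Z|\sigma^*\rangle}{\Delta(\sigma)} .\tag{B1}$$

Call a contribution to $e$ *regular* if it is holomorphic for $|\lambda|\le\delta$ and real for real $z,\lambda$. The contribution of $\mathcal H'$ itself is regular. By (C1), so is every term of (B1) except the $k$-hops.

For a $k$-hop, only $g_k$ and $g_1^k$ contribute to $\langle\sigma|Z|\sigma^*\rangle$. The first gives $g_kJs$, where $J$ is $J_R$ or $J_L$ according to the direction.

For the second, let $\psi_j$ be the coefficient of $g_1^j$ in $e^{-S}\sigma^*$. It is supported at distances at most $j$. In the identity $\mathcal He^{-S}\sigma^*=e^{-S}\mathcal H'\sigma^*$, compare the coefficients of $g_1^j$ at a configuration $\sigma_j$ of distance exactly $j$. For $j<k$, this gives

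$$\Delta(\sigma_j)\,\psi_j(\sigma_j)=(K_1\psi_{j-1})(\sigma_j).$$

For $j=k$, the desired coefficient is

$$(K_1\psi_{k-1})(\sigma)-\Delta(\sigma)\psi_k(\sigma)=J^kT-\Delta(\sigma)\psi_k(\sigma).$$

The reverse matrix element follows in the same way, with $J_R$ and $J_L$ exchanged. Multiples of $\Delta(\sigma)$ cancel the denominator in (B1) and give regular contributions. Hence

$$e=e_{\rm reg}+\varepsilon^{2k}\sum_{\text{directions}}\int\frac{d\theta}{2\pi}\,\frac{\Pi}{\Delta},$$

$$\Pi=z^2J_RJ_L\big[\kappa s+(zJ_R)^{k-1}T\big]\big[\kappa s+(zJ_L)^{k-1}T\big].$$

The integral runs over the phases at which the hop is possible.

The detuning is affine in $\lambda$ with positive slope, so $\operatorname{Im}\Delta>0$ for $y>0$. By (C2), its zeros are simple and the numerator is analytic near them. The Sokhotski–Plemelj formula shows that $e$ is bounded and continuous up to the real $\lambda$ axis. By (C3) and continuity, for small $\delta$,

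$$\operatorname{Im}e(z,\lambda+i0)=-\frac{\varepsilon^{2k}}2\sum_{\text{zeros}}\frac{\Pi}{|\partial_\theta\Delta|}\ \ge\ c\,\varepsilon^{2k}\tag{B2}$$

for $z\in[1,1+\delta]$ and $\lambda\in[-\delta,\delta]$.

## Appendix C: From the upper bound to the lower bound

Vesentini's theorem [18] states that the logarithm of the spectral radius of a holomorphic matrix function is subharmonic. Applied to $e^{-i\mathcal H}$, it shows that $G_L$ is subharmonic in each of $z$ and $\lambda$. It is also continuous and bounded by a constant.

Choose an integer $n$ with $an\ge2k+1$, and consider the lens

$$\Omega=\Big\{\lambda:\ 0<\arg\frac{\delta+\lambda}{\delta-\lambda}<\frac\pi n\Big\}.$$

Its boundary consists of $[-\delta,\delta]$ and a circular arc. The function $[(\delta+\lambda)/(\delta-\lambda)]^n$ maps it onto the upper half-plane.

Let $\lambda_1$ be the preimage of $i$, and let $\omega$ be harmonic measure seen from $\lambda_1$. The real segment has $\omega$-mass $1/2$ and bounded density. The part of the arc below height $y$ has mass at most $Cy^n$. For small $\varepsilon$, we have $\operatorname{Im}\lambda_1\ge\varepsilon^a$.

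**Step 1: the upper bound is nearly attained at $\lambda_1$.** By (A4), the function

$$D(z)=\operatorname{Im}e(z,\lambda_1)+\Lambda-G_L(z,\lambda_1)$$

is nonnegative and superharmonic on $|z|<2$. By (A5), $D(0)\le\Lambda+o(1)$.

The Riesz decomposition [18] writes $D$ as a Green potential plus a nonnegative harmonic function. The Green function $\mathcal G$ of the disc satisfies

$$\int_1^{1+\delta}\mathcal G(z,\zeta)\,dz\le C\,\mathcal G(0,\zeta)\quad\text{for all }\zeta .$$

For $|\zeta|\le7/4$ this holds because the left side is bounded and the right side is bounded below. For other $\zeta$ it follows from Harnack's inequality, which also controls the harmonic part. Thus

$$\int_1^{1+\delta}D(z)\,dz\le C\Lambda+o(1).\tag{C1}$$

**Step 2: return to real $\lambda$.** Fix $z\in[1,1+\delta]$. The function

$$v(\lambda)=G_L(z,\lambda)-\operatorname{Im}e(z,\lambda)$$

is subharmonic in $\Omega$, and is bounded and continuous on its closure. On the arc, $v\le\Lambda$ above height $\varepsilon^a$, by (A4). The rest of the arc has harmonic measure at most $C\varepsilon^{an}\le C\varepsilon^{2k+1}$. Therefore

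$$-D(z)\le v(\lambda_1)\le\int_{-\delta}^{\delta}\big(G_L-\operatorname{Im}e\big)\,d\omega+\Lambda+C\varepsilon^{2k+1}.$$

Integrating over $z$, and using Step 1 and (B2), we obtain

$$\int_1^{1+\delta}\!dz\int_{-\delta}^{\delta}G_L\,d\omega\ \ge\ c\,\varepsilon^{2k}-C\varepsilon^{2k+a}-o(1).$$

For real parameters $G_L\ge0$, and $\omega$ has bounded density on the segment. Taking $\varepsilon$ small and then $L\to\infty$ proves (3). ∎
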